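\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\OL}{\textnormal{\textsf{OL}}}
\newcommand{\AL}{\textnormal{\textsf{AL}}}
\newcommand{\OLf}{\ensuremath{\mathsf{OL}_{\mathrm f}}}
\newcommand{\up}{\mathrel{\Uparrow}}
\newcommand{\dn}{\mathrel{\Downarrow}}
\newcommand{\ru}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}
\newcommand{\ax}{\mathit{ax}}
\newcommand{\cw}{\mathit{cw}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Cost of Proof Search in Orthologic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a provable sequent of orthologic of size $n$ has a focused proof of height less than $3n$. Provability can be decided in time $O(n^2(\log\log n/\log n)^2)$ and linear space, and it belongs to $\mathsf{NC}$. When sharing and arbitrary cuts are allowed, the worst-case length of a shortest derivation lies between $n^2/(\log n)^{3+o(1)}$ and $n^2/(\log n)^{2-o(1)}$. The lower bound is unconditional, so $2$ is the optimal exponent for search procedures which return a derivation.
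\end{abstract}

Orthologic is the logic of ortholattices. It keeps the laws of classical negation, gives up distributivity, and can be decided in polynomial time. For this reason it is used in verification tools as a predictable approximation of classical logic~\cite{GBMK}. Its decision procedures go back to P.~Whitman for lattices~\cite{Whitman} and to G.~Bruns for ortholattices~\cite{Bruns}. U.~Egly and H.~Tompits showed that forward search is polynomial, although cut-free proof trees may have to be exponentially large~\cite{ET}.

O.~Laurent introduced a complete focused calculus \OLf{} in which backward search terminates~\cite{Laurent}. For a sequent of size $n$, he bounds the height of its proofs by $3n^2$ and their size by $2^{3n^2+1}$. Since then, S.~Guilloud, V.~Kun\v{c}ak and their co-authors have given decision procedures in time $O(n^2)$~\cite{GBMK,GK}, and the search has been formally verified, again with a quadratic bound on its depth~\cite{GP}. Quadratic time is the best bound we know of, even for additive linear logic~\cite{HH}. On the side of lower bounds, exponential ones are known for linear logics with multiplicative connectives~\cite{TJ}, but we know of no super-linear one for orthologic with cuts.

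The present work improves the upper bounds and shows how far they can go. First, \OLf{} remains complete when the height is limited to $3n$, which is optimal up to a constant factor. Second, provability is decidable in time $O(n^2(\log\log n/\log n)^2)$ with linear memory, and also by circuits of polylogarithmic depth. Our main result concerns the least number $L(n)$ such that every provable sequent of size at most $n$ can be derived in $L(n)$ steps, where intermediate sequents may be reused and cuts on any formula are allowed:
\[
\Omega\!\left(\frac{n^2}{\log^3 n\,\log\log n}\right)\;\le\;L(n)\;\le\;
O\!\left(\frac{n^2(\log\log n)^2}{\log^2 n}\right).
\]
Without cuts the answer is $\Theta(n^2)$. Cuts thus reduce the worst case by a polylogarithmic factor, and by no more.

\bigskip

Section~\ref{seccalc} fixes the calculi and relates contraction to valid sub-formulas. Section~\ref{secheight} bounds the height of focused proofs. Section~\ref{secdec} presents the two decision procedures. Section~\ref{seclen} proves the bounds on $L(n)$; the lower bound (Section~\ref{seclow}) does not depend on Sections~\ref{secheight} and~\ref{secdec}.

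\section{Sequent Calculi for Orthologic}\label{seccalc}

An \emph{ortholattice} is a bounded lattice equipped with an antitone involution $\neg$ such that $p\vee\neg p=\top$. Formulas are given by
\[
A::=X\mid\neg X\mid\top\mid\bot\mid A\wedge A\mid A\vee A,
\]
and $\neg A$ is defined by De Morgan's laws. Formulas are trees. A \emph{node} is an occurrence of a sub-formula, and $|A|$ is the number of nodes of $A$. A sequent $\vdash A,B$ is a multiset of two formulas, and its size is $|A|+|B|$. We write $A\le B$ for the sequent $\vdash\neg A,B$. Logarithms are in base $2$.

The system \OL{} of~\cite{Laurent} has the rules
\[
\ru{\ax}{}{\vdash\neg A,A}\qquad
\ru{\cw}{\vdash A,A}{\vdash A,B}\qquad
\ru{\vee}{\vdash A_i,C}{\vdash A_1\vee A_2,C}\qquad
\ru{\wedge}{\vdash A,C\quad\vdash B,C}{\vdash A\wedge B,C}\qquad
\ru{\top}{}{\vdash\top,C}
\]
The \emph{cut} rule infers $\vdash A,B$ from $\vdash A,C$ and $\vdash\neg C,B$.

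\begin{thm}[Properties of \OL~\cite{Laurent}]
The sequent $A\le B$ is provable in \OL{} if and only if the inequality holds in all ortholattices. Cut is admissible, and $(\ax)$ can be restricted to variables.\qed
\end{thm}

By a \emph{proof} we mean a cut-free tree with axioms on variables. A \emph{derivation} is a list of sequents, each obtained from earlier ones by a rule of \OL{} or by cut. Its \emph{length} is its number of sequents. Branches of proofs are read starting from the conclusion.

The additive fragment \AL{} is \OL{} without $(\cw)$. In an \AL{} proof of $\vdash A,B$, each sequent has a first component, which is a node of $A$, and a second component, which is a node of $B$.

\begin{lem}[Additive Proofs]\label{lemadd}
If two sequents of an \AL{} proof are not on a common branch, then their first components or their second components are disjoint sub-trees. Each pair of nodes occurs at most once in the proof.
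\end{lem}

\begin{proof}
Two branches separate at a $(\wedge)$ rule, which sends one component to two different children. Along a branch, sizes strictly decrease.
\end{proof}

A formula $A$ is \emph{valid} if $\vdash A,A$ is provable, that is, if $A=\top$ in all ortholattices. Given a set $V$ of valid nodes, we write $T_V(u,v)$ when $\vdash u,v$ is provable in \AL{} extended with the axioms $\vdash w,C$ for $w\in V$. The rules give a recurrence which computes $T_V(u,v)$ from the values at the pairs where $u$ or $v$ is replaced by a child. The next lemma is a form of Bruns's reduction of ortholattices to lattices~\cite{Bruns}, also used in~\cite{GBMK}.

\begin{lem}[Valid Nodes]\label{lemval}
Let $V$ be a set of valid nodes.
\begin{enumerate}
\item If $T_V(u,v)$ holds, then $\vdash u,v$ is provable in \OL. The converse is true if $V$ contains all valid nodes of $u$ and of $v$.
\item If $V$ contains all valid proper descendants of $u$, then $u$ is valid if and only if $T_V(u,u)$ holds.
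\end{enumerate}
\end{lem}

\begin{proof}
The new axioms are provable with $(\cw)$. Conversely, a contracted formula is valid, so the first $(\cw)$ rule of each branch can be replaced by a new axiom. For the second point, a smallest proof of $\vdash u,u$ never contracts $u$ itself.
\end{proof}

\section{Focused Proofs of Linear Height}\label{secheight}

The formulas $X$, $\bot$ and $A\vee B$ are \emph{synchronous}, and the others are \emph{asynchronous}. We recall the rules of \OLf, in which $D$ always denotes a disjunction:
\begin{gather*}
\ru{{\up}\wedge}{\vdash{}\up A,C\quad\vdash{}\up B,C}{\vdash{}\up A\wedge B,C}\qquad
\ru{{\up}\top}{}{\vdash{}\up\top,C}\qquad
\ru{{\up}\cw}{\vdash D\dn D}{\vdash{}\up D,A}\qquad
\ru{{\up}\mathrm R}{\vdash A\up C}{\vdash{}\up A,C}\\[1.5ex]
\ru{\wedge{\up}}{\vdash C\up A\quad\vdash C\up B}{\vdash C\up A\wedge B}\qquad
\ru{\top{\up}}{}{\vdash A\up\top}\qquad
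\ru{\cw{\up}}{\vdash D\dn D}{\vdash A\up D}\qquad
\ru{\mathrm D_1}{\vdash C\dn A}{\vdash A\up C}\qquad
\ru{\mathrm D_2}{\vdash C\dn A}{\vdash C\up A}\\[1.5ex]
\ru{\ax}{}{\vdash\neg X\dn X}\qquad
\ru{\vee}{\vdash C\dn A_i}{\vdash C\dn A_1\vee A_2}\qquad
\ru{\mathrm R{\dn}}{\vdash C\up A}{\vdash C\dn A}
\end{gather*}
The formula $A$ must be synchronous in $(\mathrm D_1)$ and $(\mathrm D_2)$, and asynchronous in $(\mathrm R{\dn})$. In $(\top{\up})$ and $(\cw{\up})$ it must be synchronous or a negated variable. By induction on proofs, this last condition holds whenever $\vdash A\up C$ or $\vdash A\dn C$ is provable.

We use three results of~\cite[Sections 3 and 4]{Laurent}:
\begin{itemize}
\item $\vdash{}\up A,B$ is provable in \OLf{} if and only if $\vdash A,B$ is provable in \OL;
\item a disjunction $D$ is valid if and only if $\vdash D\dn D$ is provable;
\item there is a measure of sequents, with values in $\mathbb N$, which strictly decreases from the conclusion to the premises of each rule.
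\end{itemize}

Call a proof \emph{eager} if each of its sequents $\vdash{}\up D,A$ or $\vdash A\up D$, with $D$ a valid disjunction, is the conclusion of a contraction. Every provable sequent has an eager proof, by induction on the measure. Indeed, for a sequent of one of these shapes, the contraction is allowed and its premise is provable. For any other sequent we use the last rule of an arbitrary proof.

\begin{thm}[Linear Height]\label{thmheight}
On each branch of an eager proof of $\vdash{}\up A,B$, every occurrence of a binary connective is decomposed at most twice. Hence a provable sequent of size $n$ has a proof in \OLf{} of height less than $3n$, with fewer than $3n\,2^n$ sequents.
\end{thm}

\begin{proof}
Split the branch into phases at its contractions. During a phase, the two formulas of the sequent behave as two tokens moving from nodes to children. Each connective is thus decomposed at most twice in a phase. After a contraction on a node $D$, the branch stays inside $D$. It is therefore enough to show that a phase which ends with a contraction on $D$ decomposes no connective of $D$.

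In the first phase the tokens are in disjoint trees, and the one which ends at $D$ has only visited ancestors of $D$. A later phase starts with some $\vdash D'\dn D'$ and ends with some $\vdash C\up D$. The rule $({\up}\mathrm R)$ cannot occur in it, and $D$ is synchronous, so this last sequent is a premise of $(\wedge{\up})$. The parent of $D$ is thus a conjunction inside $D'$. Either token can then reach $D$ only through $(\wedge{\up})$, in a sequent $\vdash C'\up D$. Since $D$ is valid, eagerness ends the phase the first time this happens.

There are $(n-2)/2$ binary connectives, so a branch has at most $n-2$ decompositions, and one rule without premise. Each of these is immediately preceded by at most two rules of other kinds. Indeed $({\up}\mathrm R)$ and $(\mathrm R{\dn})$ are never followed by one of these two rules, while contractions, $(\mathrm D_1)$ and $(\mathrm D_2)$ are always followed by $(\vee)$ or $(\ax)$. The height is thus at most $3(n-1)$, and there are at most $2^{n-2}$ branches.
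\end{proof}

Backward search can therefore be stopped at depth $3n$. Linear height is necessary, as shown by $\vdash\neg X,(\cdots(X\vee Y)\vee\cdots)\vee Y$.

\section{Deciding Provability}\label{secdec}

We evaluate the recurrence for $T_V$ by blocks, using a precomputed table. This is the ``Four Russians'' method, as applied to edit distance in~\cite{MP} and to large alphabets in~\cite{BF}. The difficulty specific to orthologic is that $V$ is only discovered during the computation.

\subsection{Clusters}\label{secclu}

For an input of size $n$, which we assume to be large, we set
\[
b=\lfloor\eps\log n/\log\log n\rfloor\qquad\text{and}\qquad k=\lceil\log n\rceil^4,
\]
where $\eps>0$ is a small constant. The constants hidden in exponents $O(\eps)$ are absolute. A node is \emph{small} if its sub-formula has size at most $b$, and \emph{big} otherwise.

\begin{lem}[Clusters]\label{lemclu}
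The nodes of a big formula $F$ can be partitioned, in linear time, into at most $3|F|/b$ \emph{clusters} of at most $3b$ nodes. Each cluster consists of a path of big nodes, its \emph{spine}, together with the sub-trees of their small children. Only the last node of the spine can have children outside the cluster; these are called its \emph{exits}.
\end{lem}

\begin{proof}
The big nodes form a tree with at most $|F|/b$ leaves. It splits into at most $2|F|/b$ paths, each stopping at the first node with zero or two big children. Give each big node the weight $1$ plus the sizes of its small children, which is at most $2b+1$. Cut each path greedily into pieces of weight between $b$ and $3b$, with possibly one lighter piece at the end.
\end{proof}

A variable is \emph{rare} if it has at most $n/k$ occurrences in the input. There are fewer than $k$ other variables, and at most $n^2/k$ ordered pairs of leaves carry the same rare variable. We write $F^\circ$ for $F$ with each rare literal replaced by $\bot$. The \emph{type} of a cluster is the cluster written as a formula, with holes for the exits and $\bot$ for the rare literals. A type takes $O(b\log k)$ bits, so there are $n^{O(\eps)}$ types.

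\subsection{Sub-Quadratic Time}

We use the standard RAM model with words of $\Theta(\log n)$ bits.

\begin{thm}[Sequential Decision]\label{thmtime}
Provability of a sequent of size $n$ is decidable in time $O(n^2(\log\log n/\log n)^2)$ with $O(n)$ words of memory.
\end{thm}

\begin{proof}
Given $\vdash A,B$, let $P_1,\dots,P_M$ be the clusters of $A\wedge B$. They form a tree, and we number them in post-order, visiting larger sub-trees first. Let $r_i$ be the root of $P_i$. For the current set $V$, let $\omega(i,j)$ be the bit vector $(T_V(r_i,v))_{v\in P_j}$.

\emph{Blocks.} The block $(i,j)$ is the restriction of $T_V$ to $P_i\times P_j$. It contains $\omega(i,j)$ and, by symmetry, $\omega(j,i)$. The recurrence computes it in time $O(b^2)$ from the two clusters, their intersections with $V$, the vectors $\omega(i',j)$ for the exits $r_{i'}$ of $P_i$, and the vectors $\omega(j',i)$ for the exits $r_{j'}$ of $P_j$.

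If the two clusters share no rare variable, they can be replaced by their types in this computation. The data then take $O(\eps\log n)$ bits, and we read $\omega(i,j)$ and $\omega(j,i)$ in constant time from a table built in time $n^{O(\eps)}$. We use the recurrence directly for the other blocks, for the diagonal blocks, and for the block containing the pair $(A,B)$.

\emph{Stages.} Before stage $p$, the set $V$ consists of the valid nodes of $P_1,\dots,P_{p-1}$. An index $i<p$ is \emph{live} if the parent of $P_i$ has index at least $p$. We keep $\omega(i,j)$ for all live $i$ and all $j<p$. By Lemma~\ref{lemval}, these vectors describe provability in \OL{} and will not change. A \emph{sweep} evaluates the blocks $(p,1),\dots,(p,p)$ in this order. Every vector it needs has either been kept or been produced earlier in the sweep. Stage $p$ is as follows.
\begin{enumerate}
\item Add the valid small nodes of $P_p$ to $V$. This takes time $b^{O(1)}$, by applying Lemma~\ref{lemval} to these nodes in order of increasing size.
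\item Sweep, and look for the deepest spine node $w$ of $P_p$ satisfying $T_V(w,w)$. Apply Lemma~\ref{lemval} along the spine, from its last node towards its root. If $w$ does not exist, no spine node is valid. Otherwise $w$ is the deepest valid one.
\item If $w$ exists, its ancestors in $P_p$ become formulas of size at most $3b$ when $w$ is replaced by $\top$, and their validity is unchanged. Decide it in time $b^{O(1)}$, add all valid spine nodes to $V$, and sweep again.
\end{enumerate}
This restores the invariant. The answer is the last value computed for $T_V(A,B)$.

\emph{Cost.} There are at most $2M$ sweeps, and so $O(n^2/b^2)$ table accesses. The clusters sharing a rare variable with $P_p$ are found from the lists of occurrences of its rare variables, in total time $O(n^2/k)$ over all stages. The corresponding blocks cost $O(b^2n^2/k)=O(n^2/b^2)$. The remaining work, including sorting the variables, is $n(\log n)^{O(1)}$.

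Apart from the children of $P_p$, a live cluster is the first child of an ancestor of $P_p$ whose smaller sub-tree contains $P_p$. There are thus $O(\log n)$ live indices. Each needs $3bM=O(n)$ bits, so all kept vectors can be packed into $O(n)$ words.
\end{proof}

\subsection{Parallel Decision}

For negation-free formulas, S.~Cosmadakis states a logarithmic space bound~\cite{Cos}, which we do not use. With negation, Lemma~\ref{lemval} can produce linearly many validity tests, each depending on the previous ones. They can nevertheless be grouped into logarithmically many rounds.

We rely on W.~Ruzzo's theorem that alternating machines with logarithmic space and accepting trees of polynomial size recognise exactly $\mathsf{LOGCFL}$~\cite{Ruzzo}. We also use the standard inclusions $\mathsf{NL}\subseteq\mathsf{LOGCFL}\subseteq\mathsf{AC}^1$ and $\mathsf{AC}^2\subseteq\mathsf{NC}^3\subseteq\mathsf{DSPACE}(\log^3n)$, for logspace-uniform circuits.

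\begin{thm}[Parallel Decision]
Provability in orthologic is in $\mathsf{AC}^2$, and is thus decidable in space $O(\log^3n)$.
\end{thm}

\begin{proof}
Given $V$, an alternating machine tests $T_V(u,v)$ with two pointers. Its accepting trees have polynomial size by Lemma~\ref{lemadd}, so this test is in $\mathsf{AC}^1$.

At round $r=0,\dots,\lfloor\log n\rfloor$, let $V$ be the set of valid nodes of size less than $2^r$. A node with size in $[2^r,2^{r+1})$ has at most one child with size in this interval, so these nodes form disjoint paths. Let $w_1,\dots,w_h$ be such a path, listed by increasing size. Define a graph on $\{0,\dots,h\}$ with an arc $0\to q$ when $T_V(w_q,w_q)$ holds, and an arc $p\to q$, for $1\le p<q$, when the same test succeeds with $w_p$ added to $V$.

Then $w_q$ is valid if and only if $q$ is reachable from $0$. One direction is by induction along a path of the graph, using Lemma~\ref{lemval}. For the other, let $w_q$ be valid and let $p<q$ be the largest index with $w_p$ valid, or $0$ if there is none. Every maximal valid proper descendant of $w_q$ is in $V$ or is $w_p$. So there is an arc $p\to q$ by Lemma~\ref{lemval}, and $p$ is reachable by induction.

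Each round is therefore in $\mathsf{AC}^1$. After the last round, we test $T_V(A,B)$.
\end{proof}

\section{The Length of Derivations}\label{seclen}

Our hard sequents have the shape $A\le B$, with $A$ and $B$ built from variables by $\wedge$ and $\vee$ only. We call them \emph{lattice sequents}. No sub-formula of $\neg A$ or of $B$ is valid, as the two constant Boolean valuations show. So $(\cw)$ and $(\top)$ cannot be used in their cut-free proofs. In a sequent $u\le v$, decomposing a disjunction $u$ or a conjunction $v$ gives two premises, and the other decompositions give one.

\subsection{Cut-Free Derivations}

By the sub-formula property, a provable sequent has a cut-free derivation of length $O(n^2)$. This is optimal, so no search which builds cut-free derivations can match Theorem~\ref{thmtime}, even with memoisation.

\begin{prop}[Cut-Free Lower Bound]
There are provable sequents of size $O(N)$ whose cut-free derivations have length at least $N^2$.
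\end{prop}

\begin{proof}
Write $\bar\imath$ for $i\bmod 2$. For $1\le i,j\le N$, let
\[
A_i=(X_{\bar\imath,0}\wedge W_i)\wedge X_{\bar\imath,1}\qquad\text{and}\qquad
B_j=(X_{0,\bar\jmath}\vee W'_j)\vee X_{1,\bar\jmath}.
\]
Since $A_i\le X_{\bar\imath,\bar\jmath}\le B_j$, the sequent $\bigvee_iA_i\le\bigwedge_jB_j$ is provable. Fix $i$ and $j$, and follow at binary rules the premise containing $A_i$ and $B_j$. No child of $A_i$ is below two consecutive $B_{j'}$, and no child of $B_j$ is above two consecutive $A_{i'}$. So neither formula is decomposed before we reach $A_i\le B_j$. No axiom occurs on the way, because $W_i$ is on the left only. All $N^2$ sequents $A_i\le B_j$ therefore occur.
\end{proof}

\subsection{A Lower Bound with Cuts}\label{seclow}

With cuts, a derivation need not contain the sequents of a cut-free proof. We show that it still contains them as paths in a graph.

The \emph{graph} of a derivation $\delta$ has all formulas as vertices, and arcs $\neg A\to B$ and $\neg B\to A$ for each sequent $\vdash A,B$ of $\delta$. A sequent $\vdash A,B$ is \emph{spanned} by $\delta$ if there is a path, possibly empty, from $\neg A$ to $B$. Reversing and negating paths shows that this notion is symmetric. Spanned sequents are provable, and they are closed under cut.

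\begin{lem}[Traced Cut Elimination]\label{lemtrace}
If $\delta$ derives a lattice sequent, then this sequent is the conclusion of a tree of $(\ax)$, $(\vee)$ and $(\wedge)$ rules in which all sequents are spanned by $\delta$.
\end{lem}

\begin{proof}
Consider the additional axiom $(\mathit{val})$, which gives $\vdash A,B$ whenever $A$ is valid. A sequent is \emph{good} if it is the conclusion of a tree of $(\ax)$, $(\vee)$, $(\wedge)$ and $(\mathit{val})$ rules in which all sequents are spanned. Here $(\ax)$ is allowed on any formula.

We first show that if $\vdash A,C$ and $\vdash\neg C,B$ are good, then so is $\vdash A,B$. This sequent is spanned. We argue by induction on the sum of the sizes of the two trees.
\begin{itemize}
\item If $A$ or $B$ is valid, we use $(\mathit{val})$. Otherwise neither $C$ nor $\neg C$ is valid, since $C\le B$ and $\neg C\le A$. So neither tree ends with $(\mathit{val})$.
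\item If one tree is an $(\ax)$ rule, then $\vdash A,B$ is the conclusion of the other.
\item If the last rule of one tree decomposes $A$ or $B$, we apply the induction hypothesis to each of its premises and to the other tree. The same rule then gives $\vdash A,B$.
\item Otherwise both last rules decompose the cut formula. For some child $C_i$ of $C$, we have smaller trees for $\vdash A,C_i$ and $\vdash\neg C_i,B$, and the induction hypothesis applies.
\end{itemize}
Every sequent of $\delta$ is spanned, and the conclusions of $(\top)$ and $(\cw)$ are instances of $(\mathit{val})$. By induction along $\delta$, all its sequents are good. Finally, $(\mathit{val})$ cannot occur in the tree of a lattice sequent, which has no valid sub-formula.
\end{proof}

A relation is \emph{$K$-free} if it contains no product of two sets of $K$ elements. The following bound on rectifier networks is due to E.~Nechiporuk, K.~Mehlhorn and N.~Pippenger (see~\cite{JS}). We include the proof of the form we need.

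\begin{lem}[Rectifier Networks]\label{lemnech}
Consider a directed graph with $e$ arcs and two families of vertices $(p_i)_{i\in I}$ and $(q_j)_{j\in J}$. Let $R$ be the set of pairs $(i,j)$ with a path from $p_i$ to $q_j$. If $R$ is $K$-free, with $K\ge2$, then $|R|\le K^2(e+|I|+|J|)$.
\end{lem}

\begin{proof}
Add a new source with an arc to $p_i$ for each $i$, and a new sink with an arc from $q_j$ for each $j$. For $(i,j)\in R$, choose a path from source $i$ to sink $j$. Charge $(i,j)$ to the last arc of this path whose tail is reached by fewer than $K$ sources. The head of this arc is either the sink or is reached by at least $K$ sources. In both cases it reaches fewer than $K$ sinks. Each arc is thus charged at most $K^2$ times.
\end{proof}

We now need a dense $K$-free relation whose rows and columns have short descriptions. Random relations of this kind have been used to separate OR circuits from XOR circuits~\cite{BoyarFind}. Ours is chosen so that both it and its complement are expressed by short lattice formulas.

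Let $N\ge2$, let $m$ be the least power of two with $m\ge2\log N$, and let $[m]=\{1,\dots,m\}$.

\begin{lem}[A Dense Free Relation]\label{lemrand}
There are maps $x_1,\dots,x_N,y_1,\dots,y_N$ from $[m]$ to $\{0,1\}^{\log m}$ such that
\[
G=\{(i,j)\mid x_i(h)\ne y_j(h)\text{ for all }h\in[m]\}
\]
is $2m$-free and has at least $N^2/8$ elements.
\end{lem}

\begin{proof}
Choose all values independently and uniformly. The expectation of $|G|$ is $N^2(1-1/m)^m\ge N^2/4$. Since $|G|\le N^2$, we have $|G|\ge N^2/8$ with probability at least $1/8$.

Let $K=2m$ and fix two sets $I$ and $J$ of $K$ indices. If $I\times J\subseteq G$, then for each $h$ some set $S\subseteq\{0,1\}^{\log m}$ contains all $x_i(h)$ with $i\in I$ and no $y_j(h)$ with $j\in J$. For given $h$ and $S$, this has probability $(|S|/m)^K(1-|S|/m)^K\le4^{-K}$. So $G$ fails to be $K$-free with probability at most
\[
N^{2K}(2^m4^{-K})^m\le2^{m^2-Km}=2^{-m^2}<1/8.\qedhere
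\]
\end{proof}

Let $H=m\log m$. For $1\le i,j\le N$ and $1\le t\le H$, we define the following formulas, in which $h$ ranges over $[m]$ and $p$ over the $\log m$ bit positions:
\begin{align*}
A_i^0&=W\wedge\textstyle\bigwedge_h\bigwedge_pX_{h,p,x_i(h)_p}&
B_j^0&=\textstyle\bigwedge_h\bigvee_pX_{h,p,1-y_j(h)_p}\\
A_i^t&=(A_i^{t-1}\vee Y_t)\wedge Z_t&
B_j^t&=(B_j^{t-1}\vee Y_t)\wedge Z_t\\
C_i&=\textstyle\bigwedge_hU_{h,x_i(h)}&
D_j&=\textstyle\bigvee_hU_{h,y_j(h)}\\
A&=\textstyle\bigvee_i(A_i^H\wedge C_i)&
B&=\textstyle\bigwedge_j(B_j^H\vee D_j)
\end{align*}
The sequent $A\le B$ has size $\Theta(Nm\log m)$. The $H$ layers only cost a constant factor in size, but they multiply the number of sequents to be spanned.

\begin{lem}[Layers]\label{lemlayer}
For $1\le t,t'\le H$, the sequent $A_i^t\le B_j^{t'}$ is provable if and only if $t=t'$ and $(i,j)\in G$. Moreover $A\le B$ is provable.
\end{lem}

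\begin{proof}
If $(i,j)\in G$, each clause of $B_j^0$ contains a variable of $A_i^0$. So $A_i^0\le B_j^0$, and $A_i^t\le B_j^t$ by monotonicity. If $t\ne t'$, the Boolean valuation making only $Z_{t'}$ false refutes $A_i^t\le B_j^{t'}$. If $(i,j)\notin G$, it is refuted by making true only the variables of $A_i^0$ and all the $Z_r$.

When $(i,j)\notin G$, the formulas $C_i$ and $D_j$ share a variable, so $C_i\le D_j$. Thus $A_i^H\wedge C_i\le B_j^H\vee D_j$ for all $i$ and $j$.
\end{proof}

\begin{lem}[Forced Sequents]\label{lemforce}
Any tree of $(\ax)$, $(\vee)$ and $(\wedge)$ rules with conclusion $A\le B$ contains $A_i^t\le B_j^t$, for all $(i,j)\in G$ and $1\le t<H$.
\end{lem}

\begin{proof}
Fix $i$, $j$ and $t$. Let $u$ range over the path from $A$ to $A_i^0$, and $v$ over the path from $B$ to $B_j^0$. Boolean valuations refute the following sequents.
\begin{enumerate}
\item $C_i\le v$ and $Z_r\le v$. Make true only the variables of $C_i$ and all the $Z_r$. Since $(i,j)\in G$, the formula $D_j$ is false, and so is every $v$.
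\item $u\le D_j$ and $u\le Y_r$. Make false only the variables of $D_j$ and all the $Y_r$. Then every $u$ is true.
\item $u\le v$, when $u$ is a proper descendant of $A_i^t$ and $v$ is $B_j^t$ or one of its ancestors. Take the previous valuation and also make $Z_t$ false.
\item $u\le B_j^t$, when $u$ is a proper ancestor of $A_i^t$. Make only $Z_t$ false; here we use $t<H$.
\end{enumerate}
We follow a branch of sequents $u\le v$, until $u=A_i^0$ or $v=B_j^0$. At a binary rule we choose the premise which stays on the two paths. At a unary rule the premise stays on them by (1) and (2). None of these sequents is an axiom, because $W$ occurs in $u$ and not in $v$. By (3), the right-hand side reaches $B_j^t$ before we stop. By (3) and (4), the left-hand side is then $A_i^t$.
\end{proof}

\begin{thm}[Lower Bound]\label{thmlow}
We have $L(n)=\Omega\big(n^2/(\log^3n\,\log\log n)\big)$, already for lattice sequents.
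\end{thm}

\begin{proof}
Let $\delta$ be a derivation of $A\le B$ of length $\ell$. Its graph has at most $2\ell$ arcs. Let $R$ be the reachability relation from the family $(A_i^t)$ to the family $(B_j^t)$, with $1\le t<H$. By Lemma~\ref{lemlayer}, $R$ is contained in the disjoint union of $H-1$ copies of $G$. By Lemmas~\ref{lemtrace} and~\ref{lemforce}, it is equal to this union. So $R$ is $2m$-free, and Lemma~\ref{lemnech} gives
\[
(H-1)N^2/8\le4m^2\big(2\ell+2N(H-1)\big).
\]
Hence $\ell\ge(H-1)\big(N^2/(64m^2)-N\big)=\Omega(N^2\log m/m)$. Given $n$, take the largest $N$ for which the sequent has size at most $n$. Then $m=\Theta(\log n)$ and $N=\Theta(n/(m\log m))$, so $\ell=\Omega(n^2/(m^3\log m))$.
\end{proof}

The bound does not depend on the choice of \OL. Formulas modulo derivability from a set of hypotheses form an ortholattice. So a rule scheme on inequalities which is sound in every ortholattice is simulated by a fixed derivation, as in the argument of S.~Cook and R.~Reckhow for Frege systems~\cite{CR}. Theorem~\ref{thmlow} thus holds for every calculus given by finitely many such schemes.

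\subsection{Short Derivations}

To go below $n^2$ steps, we merge many similar pieces of a proof and perform them once, on a conjunction. The conjunctions come from a small family prepared in advance, as in O.~Lupanov's construction of rectifier networks (see~\cite{JS}). We use the notation of Section~\ref{secclu}, and start with the additive case.

\begin{prop}[Compression of Additive Proofs]\label{propcomp}
A sequent of size $n$ which is provable in \AL{} has a derivation of length $O(n^2/b^2)$.
\end{prop}

\begin{proof}
Let $\pi$ be an \AL{} proof of $\vdash A,B$. In this proof, ``provable'' refers to \AL. By Lemma~\ref{lemadd}, $\pi$ has at most $n^2/k$ \emph{rare axioms}, that is, axioms on a rare variable. A sequent $\vdash u,v$ of $\pi$ is \emph{plain} if its sub-proof has no rare axiom. In that case $\vdash u^\circ,v$ and $\vdash u,v^\circ$ are provable.

\medskip\noindent\emph{The library.}
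A \emph{pattern} is a formula of size at most $3b$ on the non-rare variables of the input. There are $n^{O(\eps)}$ patterns. Let $\mathcal L$ be a set of $n^{1+O(\eps)}$ formulas, closed under sub-formulas and containing $A$ and $B$; its other members are specified below. Our derivation begins with a library containing the following sequents.
\begin{itemize}
\item[(L1)] All provable $\vdash F,\tau$ with $F\in\mathcal L$ and $\tau$ a pattern. Each takes one step, since the premises of its last rule are of the same kind.
\item[(L2)] All $u^\circ\le u$ with $u$ a node of $A$ or $B$. Each takes $O(1)$ steps, by monotonicity.
\item[(L3)] Shortcuts, defined as follows. For a pattern $\tau$, the edge from a node $x$ to a child $x'$ is \emph{$\tau$-open} if $x$ is a disjunction, or if $\vdash y,\tau$ is provable for the other child $y$. Then $\neg\tau\wedge x'\le\neg\tau\wedge x$ follows from (L1) in $O(1)$ steps. We derive this inequality whenever $x'$ is reached from $x$ by a path of $\tau$-open edges whose length is a power of two. Each longer path takes one cut.
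\end{itemize}
Two more families, (L4) and (L5), are added below. The whole library will have length $n^{1+O(\eps)}$, which is negligible for small $\eps$. A plain sequent with a small component follows from (L1) and (L2) by one cut.

\medskip\noindent\emph{Frontier sequents.}
A \emph{frontier} sequent is the first one on its branch to have a small component. Their sub-proofs are disjoint. Consider a frontier sequent whose sub-proof has $\rho\ge1$ rare axioms, and assume by symmetry that its second component is small. We derive it in $O(\rho b\log n)$ steps.

The non-plain sequents of the sub-proof form a tree with $\rho$ leaves. Call one of them \emph{special} if it is a leaf, if it has two non-plain premises, or if its rule decomposes the second component. There are at most $\rho(b+2)$ special sequents. Each follows from its non-plain premises in $O(1)$ steps.

The other non-plain sequents form at most $\rho(b+2)$ paths. Each leads from some $\vdash w,q$ to a special sequent $\vdash w',q$, and all its side premises are plain. So the edges from $w$ to $w'$ are $\tau$-open for $\tau=q^\circ$. From $\vdash w',q$ and the sequent $\vdash\neg\tau,q$ of (L2), we get $\vdash\neg\tau\wedge w',q$. Then $O(\log n)$ cuts with (L3) give $\vdash\neg\tau\wedge w,q$, from which $\vdash w,q$ follows in $O(1)$ steps.

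All non-plain frontier sequents together thus cost $O(b\log n\cdot n^2/k)=O(n^2/b^2)$ steps. If $A$ or $B$ is small, we are done.

\medskip\noindent\emph{Segments.}
Otherwise, split $A$ and $B$ into clusters. For a cluster $P$ of $A$ and a cluster $Q$ of $B$, consider the sequents of $\pi$ with components on the spines of $P$ and $Q$. By Lemma~\ref{lemadd} they lie on one branch, where they are consecutive. If there are any, we call them a \emph{segment}. There are $O(n^2/b^2)$ segments, each with at most $6b$ sequents.

Write $\vdash u,v$ for the first sequent of a segment and $\vdash u',v'$ for the last. The last follows in $O(1)$ steps from the library, from non-plain frontier sequents and from first sequents of other segments. It remains to derive the first from the last. The side premises between the two are frontier sequents $\vdash p,v''$ or $\vdash u'',q$, where $p\in P$ and $q\in Q$ are small, and $u''$ and $v''$ are on the spines. There are three cases.
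\begin{itemize}
\item[(a)] Some side premise is not plain. We copy the segment in $O(b)$ steps. This happens for at most $n^2/k$ segments.
\item[(b)] All side premises are plain and $v=v'$. Let $\tau$ be the conjunction of the $p^\circ$, where $p$ ranges over the small children of the conjunctions from $u$ to $u'$, excluding $u'$. The empty conjunction is $\top$. Then $\tau$ is a pattern and $\vdash\tau,v$ is in (L1). We get $\vdash\tau\wedge u',v$, and we cut with $\tau\wedge u'\le u$. This inequality depends only on $u$ and $u'$, and takes $b^{O(1)}$ steps. These $O(nb)$ inequalities form (L4).
\item[(c)] All side premises are plain and $v\ne v'$. These segments are treated in batches.
\end{itemize}

\noindent\emph{Forming the batches.}
Let $\theta$ be the type of a cluster $Q$ of $B$. It determines the set $\Sigma_\theta$ of the patterns $q^\circ$ with $q\in Q$ small. This set is closed under sub-formulas and has at most $3b$ elements. Two clusters of $A$ are \emph{$\theta$-equivalent} if they have the same type and if, for corresponding spine nodes $w$, the sequent $\vdash w,\sigma$ is provable for the same $\sigma\in\Sigma_\theta$. Patterns have no rare variable, so by the recurrence these data are determined by the type and by the same data at the exits. There are therefore $n^{O(\eps)}2^{6b}=n^{O(\eps)}$ classes.

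For each $\theta$, split every class into \emph{groups} of $b^5$ clusters, with at most one smaller group per class. This gives $O(n/b^6)$ groups. Now fix $Q$ of type $\theta$ and one of these groups. Sort the segments of case (c) between the group and $Q$ by the positions of $u,u',v,v'$ on the spines; there are at most $(3b)^4$ possibilities. Split each resulting set into \emph{batches} of $b$ segments, with at most one smaller batch. This gives $O(b^4)$ batches for $Q$ and the group, and so
\[
O\big((n/b)\cdot(n/b^6)\cdot b^4\big)=O(n^2/b^3)
\]
batches in total. It is enough to treat each of them in $O(b)$ steps.

\medskip\noindent\emph{Treating a batch.}
Let the first and last sequents of its segments be $\vdash u_i,v$ and $\vdash u'_i,v'$, for $1\le i\le s\le b$, listed in a fixed order of the clusters. Let $z=\bigwedge_iu'_i$. Let $C[\cdot]$ be obtained from $u_i$ by replacing $u'_i$ with a hole and the rare literals with $\bot$. This context does not depend on $i$.

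We put $C[z]$ and its sub-formulas in $\mathcal L$; only $O(b)$ of them are new. The inequalities $C[z]\le u_i$, which take $O(b)$ steps each by monotonicity, form (L5). These objects depend only on $\theta$, on a group, on at most $b$ of its members and on two positions. Since $(b^5+1)^b=n^{O(\eps)}$, there are $n^{1+O(\eps)}$ of them over all batches, as announced.

From the last sequents we get $\vdash z,v'$ in $s-1$ steps. We then replay the rules of segment number $1$. Each first component $u''$ is replaced by the corresponding sub-formula $C''[z]$ of $C[z]$. We must supply the side premises.
\begin{itemize}
\item A side premise $\vdash p,v''$ becomes $\vdash p^\circ,v''$, which is in (L1).
\item A side premise $\vdash u'',q$ becomes $\vdash C''[z],q$. Take a proof of $\vdash u'',q^\circ$; it has no rare axiom. Whenever its first component reaches $u'_1$, the sequent is $\vdash u'_1,\sigma$ with $\sigma\in\Sigma_\theta$. By $\theta$-equivalence, every $\vdash u'_i,\sigma$ is provable, and so is $\vdash z,\sigma$. Substituting these proofs shows that $\vdash C''[z],q^\circ$ is provable. It is thus in (L1), and one cut with (L2) gives the premise.
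\end{itemize}
We obtain $\vdash C[z],v$ in $O(b)$ steps, and then each $\vdash u_i,v$ by a cut with (L5).

\medskip\noindent\emph{Order of the steps.}
We finally check that batching creates no circular dependency. After the library and the non-plain frontier sequents, we take the nodes $v$ of $B$ by increasing size. For each $v$, we first treat the batches whose first sequents have second component $v$. They only need last sequents with a strictly smaller second component, because $v'\ne v$. We then derive the other first and last sequents with second component $v$, by increasing size of the first component.
\end{proof}

\begin{thm}[Upper Bound]\label{thmup}
We have $L(n)=O\big(n^2(\log\log n/\log n)^2\big)$.
\end{thm}

\begin{proof}
Let $\vdash A,B$ be provable in \OL, of size $n$. For a node $u$, let $u^-$ be $u$ with its maximal valid proper descendants replaced by $\top$. Let $\hat u$ be $\top$ if $u$ is valid, and $u^-$ otherwise. By Lemma~\ref{lemval}, the sequent $\vdash\hat A,\hat B$ is provable in \AL, and so is $\vdash u^-,u^-$ for each valid node $u$.

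A node contributes to at most two of the formulas $\hat A$, $\hat B$ and $u^-$ with $u$ valid. So these sequents have total size at most $4n$. The function $n(\log\log n/\log n)^2$ is eventually increasing, so Proposition~\ref{propcomp} derives all of them within the stated bound.

We now derive $\hat u\le u$ for all nodes $u$ by increasing size, in $O(1)$ steps each. The inequality $u^-\le u$ is an axiom for a leaf, and otherwise follows by monotonicity from the inequalities for the children. If $u$ is valid, $(\cw)$ turns $\vdash u^-,u^-$ into $\top\le u^-$, and a cut gives $\top\le u$. Two last cuts turn $\vdash\hat A,\hat B$ into $\vdash A,B$.
\end{proof}

\section{Conclusion}

We have determined the worst-case height of the shortest focused proofs, $\Theta(n)$, and the worst-case length of the shortest derivations, $\Theta(n^2)$ without cuts and $n^2/(\log n)^{\Theta(1)}$ with cuts. In particular, no procedure which writes out a derivation runs in time $O(n^{2-\eta})$ for any $\eta>0$. We have also given decision procedures in time $o(n^2)$ and in polylogarithmic depth. All bounds are in terms of the size of formulas written as trees.

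The exact power of the logarithm in $L(n)$ remains open: Theorems~\ref{thmlow} and~\ref{thmup} differ by a factor $\log n\,(\log\log n)^3$. The gap comes from Lemma~\ref{lemnech}, which lets one arc serve about $\log^2n$ pairs, whereas a step in one of our batches serves about $\log n$. We have also not shown that the derivations of Theorem~\ref{thmup} can be built in time proportional to their length.

Finally, Theorem~\ref{thmlow} says nothing about procedures which only answer yes or no. For sets of variables $S_i$ and $S'_j$, the sequent $\bigvee_i\bigwedge S_i\le\bigwedge_j\bigvee S'_j$ is unprovable exactly when some $S_i$ and some $S'_j$ are disjoint. A decision procedure in time $O(n^{2-\eta})$ would therefore solve the Orthogonal Vectors problem within the same bound.

\end{document}
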